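\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[The hyperbolic Lancaster problem]{On the Lancaster problem for
hyperbolic secant margins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E05, 33C45; Secondary 46A55, 62H05}
\keywords{Lancaster distributions, polynomial regression, hyperbolic secant
law, Meixner--Pollaczek polynomials, extreme points, Choquet simplex}

\begin{abstract}
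We consider distributions on the plane whose margins are equal to a given law
of the Meixner class and whose conditional moments of order $n$ are polynomials
of degree at most $n$. For five of the six Meixner types they are known to form
a simplex, with finitely many extreme points or a one-parameter family of them.
The problem of listing the extreme points for the sixth, hyperbolic, type has
been open since the work of Lai and Vere-Jones. We show that it has a negative
solution. For all values of the parameters, the extreme points cannot be
covered by countably many sets of finite Hausdorff dimension, and hence by
countably many H\"older families with finitely many parameters each. We also
show that the decomposition into extreme points is not unique.
\end{abstract}

\maketitle

\section{Introduction}

The Lancaster problem has an analytic form and a probabilistic one. In the
first we are given a probability measure $\mu$ on the line, with an exponential
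moment and with orthonormal polynomials $p_n$. We ask for which sequences
$(\rho_n)$ the expression $\sum_n\rho_np_n(x)p_n(y)\mu(dx)\mu(dy)$ is a
probability measure. More exactly, we look for the set $\LL$ of probability
measures $Q$ on $\R^2$ that have both margins equal to $\mu$ and satisfy
\begin{equation}
\int p_m(x)p_n(y)\,Q(dx,dy)=\rho_n\delta_{m,n},\qquad m,n\geq0,  \label{diag}
\end{equation}
for some numbers $\rho_n$. They are called \emph{Lancaster distributions}
\cite{Lan}. In the second form we look for all pairs $(X,Y)$ with margins $\mu$
such that, for every $n$, both $E(Y^n|X)$ and $E(X^n|Y)$ are polynomials of
degree at most $n$. The two forms are equivalent because polynomials are dense
in $L_2(\mu)$. Such pairs are the steps of reversible Markov chains with
polynomial eigenfunctions. For their use in Gibbs sampling and in the
construction of copulas see \cite{DKS} and \cite{KNP}.

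The set $\LL$ is convex and compact, so the task is to find its extreme points.
In the Meixner class this has been done for five types out of six. For the
normal law the admissible sequences are the mixtures of $(t^n)$,
$-1\leq t\leq1$ (Sarmanov and Bratoeva \cite{SB}). For the gamma, Poisson and
negative binomial laws they are the mixtures of $(t^n)$, $0\leq t\leq1$ (see
Griffiths \cite{Gri}, Tyan and Thomas \cite{TT}, Koudou \cite{Kou}). For the
binomial law they form a finite-dimensional simplex (Eagleson \cite{Eag69}). In
all these cases the mixing measure is unique.

The sixth type consists of the \emph{hyperbolic} laws, also called generalized
hyperbolic secant or Meixner hypergeometric laws. Lai and Vere-Jones \cite{LVJ}
showed that for them the nontrivial sequences $(t^n)$ are not admissible. A
one-parameter family of admissible sequences comes from a construction of
Eagleson \cite{Eag64}, and it has been proposed as the list of extreme points.
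See Letac \cite{Let}, who presents this case as open. We ask whether any list
of this kind can be complete, however much it is enlarged. Our questions are
the following.

1. Can the extreme points of $\LL$ be arranged in countably many families, each
depending on finitely many real parameters? \emph{Existence of a list.}

2. Is every element of $\LL$ a mixture of extreme points in only one way?
\emph{The simplex property.}

Both answers are negative for every hyperbolic law (Theorems \ref{dim} and
\ref{simplex}). We do not exhibit the extreme points by formulae. The result is
that the description that was sought does not exist.

The argument is as follows. If a Lancaster density vanishes at a point, then so
do the densities of its extreme components. A family with finitely many
parameters can vanish only on a null set of $k$-tuples of points, once $k$ is
large. On the other hand we construct Lancaster densities with infinitely many
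zeros that avoid prescribed null sets. Studying extreme rays through double
zeros is a classical idea; see \cite{KS} for nonnegative polynomials and
\cite{JMR} for positive, positive definite functions. Our way of measuring the
set of zeros is modelled on the contact set argument of Alexandrov, Bakelman
and Pucci \cite[Chapter 3]{CC}.

Section \ref{reg} collects general properties of $\LL$ and introduces the
family of perturbations that we use. Densities with zeros are constructed in
Section \ref{zeros}, and the main theorems are deduced in Section
\ref{extreme}. Section \ref{open} lists some questions. The longer proofs are
in Section \ref{proofs}.

\section{Hyperbolic laws and polynomial regression}\label{reg}

Fix $q>0$ and $|\theta|<\pi/2$. For $\re c>0$ let
\begin{equation*}
w_c(x)=\frac{(2\cos\theta)^c}{4\pi\Gamma(c)}\,
\Gamma\Big(\frac{c+ix}{2}\Big)\Gamma\Big(\frac{c-ix}{2}\Big)e^{\theta x},
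\qquad M(u)=\frac{\cos\theta}{\cos(\theta+u)}.
\end{equation*}
Then $\int e^{ux}w_c(x)dx=M(u)^c$ for $|\theta+u|<\pi/2$. This is classical for
$c>0$ and extends to complex $c$ by analyticity. From now on
$\mu(dx)=w_q(x)dx$. Up to an affine map, every hyperbolic law has this form.

The $p_n$ are normalized Meixner--Pollaczek polynomials
\cite[Section 9.7]{KLS}. With $\omega=ie^{i\theta}$ and
$\zeta=\zeta(u)=\sin u/\cos(\theta+u)$ we have, for small $u$,
\begin{equation}
\sum_{n\geq0}\sqrt{\frac{(q)_n}{n!}}\,p_n(x)\zeta^n
=(1-\omega\zeta)^{-\frac{q-ix}{2}}(1-\bar\omega\zeta)^{-\frac{q+ix}{2}}
=e^{ux}M(u)^{-q}.  \label{gen}
\end{equation}
Darboux's method \cite[Section 8.4]{Sze} applied to (\ref{gen}) gives
\begin{equation}
\sqrt{\frac{n}{\Gamma(q)}}\,p_n(x)
=2\re\big(\omega^nn^{-ix/2}A(x)\big)+O(n^{-3/4}),\qquad
A(x)=\frac{(1-\bar\omega^2)^{-\frac{q+ix}{2}}}{\Gamma(\frac{q-ix}{2})},
\label{darb}
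\end{equation}
locally uniformly in $x\in\R$. With the main term continued analytically, the
estimate holds locally uniformly for $|\im x|\leq1/2$. By Cauchy's formula it
may therefore be differentiated in $x$.

It is convenient to drop positivity for a while. Let $\DD$ be the space of
complex measures $Q$ that satisfy (\ref{diag}) and for which both margins of
$|Q|$ are bounded by a multiple of $\mu$. By the Schwarz inequality and the
density of polynomials,
\begin{equation}
\int g(x)h(y)\,dQ=\sum_{n\geq0}\rho_n\int gp_n\,d\mu\int hp_n\,d\mu,
\qquad g,h\in L_2(\mu).  \label{pars}
\end{equation}
In particular both margins of $Q$ equal $\rho_0\mu$. Hence every nonzero
nonnegative element of $\DD$ is a multiple of an element of $\LL$.

Since the margins are fixed, $\LL$ is tight and the mixed moments are weakly
continuous on it. So $\LL$ is a compact convex set. We metrize it by
\begin{equation}
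d(Q,Q')=\sup_{u,v\in\R}\frac{|\widehat Q(u,v)-\widehat Q'(u,v)|}{1+|u|+|v|},
\label{metric}
\end{equation}
where $\widehat Q$ is the characteristic function. This distance is at most a
constant times each of the bounded Lipschitz, Wasserstein and total variation
distances. By (\ref{pars}) it is also at most $\sup_n|\rho_n-\rho_n'|$. Lower
bounds on Hausdorff dimension for $d$ thus hold for all these distances.

We recall a result of Tyan and Thomas \cite{TT}, together with its proof.

\begin{proposition}\label{moment}
For $Q\in\LL$ there is a unique probability measure $\nu_Q$ on $[-1,1]$ such
that $\rho_n=\int t^n\nu_Q(dt)$ for all $n$.
\end{proposition}

\begin{proof}
For almost all $x$ we have $E(Y^n|X=x)=\rho_nx^n+$ terms of lower degree. If
$h(y)=\sum h_ny^n$ is a nonnegative polynomial, then
$0\leq E(h(Y/x)|X=x)\to\sum h_n\rho_n$ as $x\to\infty$. By Hamburger's theorem
$(\rho_n)$ is a moment sequence, and $|\rho_n|\leq1$.
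\end{proof}

For a signed measure $\nu$ on $[0,1]$ put
$[\nu]_\varepsilon=\int(1-t)^{-\varepsilon}|\nu|(dt)$.

\begin{definition}
We call $Q\in\LL$ regular if $\nu_Q$ is carried by $[0,1]$ and
$[\nu_Q]_\varepsilon<\infty$ for some $\varepsilon>0$.
\end{definition}

\begin{proposition}\label{fourier}
Let $Q\in\DD$ and $\rho_n=\int_0^1t^n\nu(dt)$ with a finite signed measure
$\nu$. For $0<\varepsilon\leq q/2$ we have
\begin{equation}
|\widehat Q(u,v)|\leq C[\nu]_\varepsilon\,e^{-\varepsilon(|u|+|v|)},
\label{decay}
\end{equation}
where $C$ depends only on $q$ and $\theta$. Thus if
$[\nu]_\varepsilon<\infty$, then $Q$ has a real analytic density $f_Q$ on
$\R^2$, and $|\partial^\alpha f_Q|\leq C_{\alpha,\varepsilon}[\nu]_\varepsilon$
for every multi-index $\alpha$.
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\subsection{Basic example (random elements in common)}\label{example}

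Let $a,b>0$ and $a+b=q$. Eagleson's distribution $Q_0$ is the law of
$(W+W',W+W'')$, where $W,W',W''$ are independent with densities
$w_a,w_b,w_b$. We let the parameters become complex. For $s\in\R$ put
\begin{equation*}
f_s(x,y)=\int w_{a+is}(\xi)\,w_{b-is}(x-\xi)\,w_{b-is}(y-\xi)\,d\xi .
\end{equation*}
Then $f_0>0$ is the density of $Q_0$. We will see that $|f_s|\leq Cf_0$,
locally uniformly in $s$. Since
$M(u+v)=M(u)M(v)/(1-\zeta(u)\zeta(v))$, the Laplace transform of $f_s$ near the
origin is
\begin{equation*}
M(u+v)^{a+is}M(u)^{b-is}M(v)^{b-is}
=M(u)^qM(v)^q\big(1-\zeta(u)\zeta(v)\big)^{-a-is}.
\end{equation*}
By (\ref{gen}), $f_s$ satisfies (\ref{diag}) with $\rho_n=(a+is)_n/(q)_n$. Let
$\nu_0$ be the beta distribution with parameters $a,b$, and let
\begin{equation*}
\sigma(t)=\log\frac{t}{1-t},\qquad
\beta(s)=\frac{\Gamma(a+is)\Gamma(b-is)}{\Gamma(a)\Gamma(b)}.
\end{equation*}
Euler's integral gives
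\begin{equation}
\beta(s)\frac{(a+is)_n}{(q)_n}=\int_0^1t^ne^{is\sigma(t)}\nu_0(dt).
\label{beta}
\end{equation}
In particular $\nu_{Q_0}=\nu_0$, and $Q_0$ is regular.

Let $\PP$ be the space of real functions of the form
$\psi(\sigma)=\int c(s)e^{is\sigma}ds$, where $c$ is smooth and has compact
support. For such $\psi$ define the real function
\begin{equation*}
R\psi=\int c(s)r_s\,ds,\qquad r_s=\beta(s)f_s/f_0 .
\end{equation*}
Write $\psi^T(\sigma)=\psi(\sigma-T)$ and $\br{x}=1+|x|$. Let $\xi_0$ be the
median of the three numbers $0,x,y$, and put
\begin{equation*}
L(x,y)=\log\br{\xi_0}-\log\br{x-\xi_0}-\log\br{y-\xi_0}.
\end{equation*}
The next proposition says that $R\psi(x,y)$ depends mostly on the values of
$\psi$ near $L(x,y)$.

\begin{proposition}\label{oper}
Let $\psi\in\PP$.

i) $|R\psi^T|\leq C_\psi(1+|L-T|)^{-2}$ on $\R^2$, for all $T\in\R$.

ii) $f_0R\psi$ is the density of an element of $\DD$ with
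$\rho_n=\int t^n\psi(\sigma(t))\nu_0(dt)$, and
\begin{equation}
(f_0R\psi)(x,y)=w_q(x)w_q(y)\sum_{n\geq0}\rho_np_n(x)p_n(y).  \label{series}
\end{equation}
The series converges locally uniformly together with its first derivatives.

iii) Every limit value of $R\psi(x,y)$ as $(x,y)\to\infty$ belongs to
$\psi(\R)\cup\{0\}$.
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\section{Lancaster densities with zeros}\label{zeros}

If $\psi\geq0$, then $R\psi$ is nonnegative at infinity by iii) and on the
diagonal by (\ref{series}). It can nevertheless be negative elsewhere, and this
effect does not fade when $\psi$ is moved to the right.

\begin{lemma}\label{neg}
If $b$ is small enough, there is $\psi\in\PP$ such that $\psi\geq0$ and
$\inf R\psi^T\leq-1$ for all sufficiently large $T$.
\end{lemma}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

From now on $b$, and with it $Q_0$, is fixed as in Lemma \ref{neg}. Distant
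translates of $\psi$ will create zeros in distant parts of the plane. The next
lemma allows us to move these zeros independently. For
$Z=(z_1,\ldots,z_k)\in(\R^2)^k$ let
\begin{equation*}
J_ZF=\big(F(z_j),\nabla F(z_j)\big)_{j\leq k}\in\R^{3k}.
\end{equation*}

\begin{lemma}\label{jets}
Let $z_j=(x_j,y_j)$, $j\leq k$. Suppose that $|x_j|\neq|y_j|$ for all $j$ and
that the numbers $|x_j+y_j|$ are distinct. Then $J_ZR$ maps $\PP$ onto
$\R^{3k}$.
\end{lemma}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\begin{theorem}\label{main}
For every $k\geq1$ let $N_k\subset(\R^2)^k$ be a set of Lebesgue measure zero.
Then there are a regular $Q\in\LL$, a constant $C$ and points
$z_1,z_2,\ldots\in\R^2$ such that $Q\leq CQ_0$ and, for all $k$,
\begin{equation*}
f_Q(z_k)=0,\qquad (z_1,\ldots,z_k)\notin N_k .
\end{equation*}
\end{theorem}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\section{Extreme points}\label{extreme}

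We use three facts on compact convex metrizable sets
\cite[Sections 1, 3 and 10]{Phe}. Every $Q\in\LL$ is the barycentre of a
probability measure on the set $\ext\LL$ of extreme points; we call it a
\emph{representing measure}. This measure is unique for all $Q$ exactly when
$\LL$ is a simplex. Finally, the only probability measure on $\LL$ whose
barycentre is a given extreme point is the point mass.

\begin{lemma}\label{comp}
Let $Q\in\LL$ be regular, with a representing measure $m$. Then $m$-almost
every $P$ is regular. If $f_Q(z)=0$, then $f_P(z)=0$ for $m$-almost every $P$.
\end{lemma}

\begin{proof}
Comparing moments we get $\nu_Q=\int\nu_P\,m(dP)$. Hence almost every $\nu_P$
is carried by $[0,1]$, and
$\int[\nu_P]_\varepsilon m(dP)=[\nu_Q]_\varepsilon<\infty$ for small
$\varepsilon$. By (\ref{decay}), Fourier inversion and Fubini's theorem,
$f_Q(z)=\int f_P(z)m(dP)$ for every $z$. The integrand is nonnegative.
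\end{proof}

\begin{lemma}\label{null}
Let $\mathcal{E}\subset\LL$ have Hausdorff dimension less than $k/2$. Then the
set of $(z_1,\ldots,z_k)$ such that $f_P(z_1)=\cdots=f_P(z_k)=0$ for some
regular $P\in\mathcal{E}$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

We can now answer the two questions of the introduction.

\begin{theorem}\label{dim}
For all $q>0$ and $|\theta|<\pi/2$, the set $\ext\LL$ is not contained in a
countable union of sets of finite Hausdorff dimension for the distance
(\ref{metric}).
\end{theorem}

\begin{proof}
Suppose that $\ext\LL\subset\bigcup_i\mathcal{E}_i$, where each $\mathcal{E}_i$
has finite dimension. Choose integers $k_1<k_2<\cdots$ with
$k_i>2\dim\mathcal{E}_i$. Let $N_{k_i}$ be the null set that Lemma \ref{null}
attaches to $\mathcal{E}_i$, and let the other $N_k$ be empty. Take $Q$ and
$(z_j)$ from Theorem \ref{main}. By Lemma \ref{comp} there is a regular extreme
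point $P$ with $f_P(z_j)=0$ for all $j$. It belongs to some $\mathcal{E}_i$.
Then $(z_1,\ldots,z_{k_i})\in N_{k_i}$, a contradiction.
\end{proof}

\begin{corollary}
There is no countable collection of families in $\LL$, each depending locally
H\"older continuously on finitely many real parameters, whose mixtures exhaust
$\LL$.
\end{corollary}

\begin{proof}
These families would have to contain all the extreme points. Each of them is a
countable union of sets of finite Hausdorff dimension.
\end{proof}

\begin{theorem}\label{simplex}
For all $q>0$ and $|\theta|<\pi/2$, the set $\LL$ is not a simplex. In fact
$Q_0$ has more than one representing measure.
\end{theorem}

\begin{proof}
Let $m_0$ represent $Q_0$. For $z\in\R^2$ let $\mathcal{Z}_z$ be the set of
regular $P$ with $f_P(z)=0$. The zeros of a nonzero analytic function form a
null set. By Fubini's theorem, $N_1=\{z:m_0(\mathcal{Z}_z)>0\}$ is therefore
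null. Take $Q$, $C>1$ and $z_1\notin N_1$ from Theorem \ref{main}. Then
$Q'=(CQ_0-Q)/(C-1)$ belongs to $\LL$. If $m$ and $m'$ represent $Q$ and $Q'$,
then $m_1=C^{-1}m+(1-C^{-1})m'$ represents $Q_0$. By Lemma \ref{comp} we have
$m_1(\mathcal{Z}_{z_1})\geq C^{-1}$, while $m_0(\mathcal{Z}_{z_1})=0$.
\end{proof}

Together with the results quoted in the introduction this gives:

\begin{corollary}
The Lancaster distributions with both margins equal to a law of the Meixner
class form a simplex if and only if this law is not hyperbolic.
\end{corollary}

\section{Remarks and open problems}\label{open}

The extreme points found above come from Choquet's theorem. Some of them have
analytic densities with infinitely many zeros, but we have no formula for any
of these. It would be interesting to write one down.

Theorem \ref{dim} is a metric statement. We do not know whether $\ext\LL$ has
infinite topological dimension, nor whether it is dense in $\LL$.

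We treated equal margins only. If the margins have different shape parameters,
then the parameters of $W'$ and $W''$ in Subsection \ref{example} cannot both
be small, and our proof of Lemma \ref{neg} does not apply. Do Theorems
\ref{dim} and \ref{simplex} remain true in that case?

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition \ref{fourier}]
By (\ref{gen}) and (\ref{pars}), the Laplace transform of $Q$ near the origin
is $M(u)^qM(v)^q\int(1-t\zeta(u)\zeta(v))^{-q}\nu(dt)$. Hence for small $u,v$
\begin{equation}
\widehat Q(u,v)=(\cos\theta)^{2q}\int_0^1D_t(u,v)^{-q}\,\nu(dt),  \label{cf}
\end{equation}
where $D_t=\cos(\theta+iu)\cos(\theta+iv)+t\sinh u\sinh v$. With
$u_\pm=u\pm v$ we have
\begin{equation*}
2D_t=(\cos2\theta+t)\cosh u_++(1-t)\cosh u_--i\sin2\theta\,\sinh u_+ .
\end{equation*}
We claim that for $0\leq t\leq1$, with some $c_0>0$ depending on $\theta$,
\begin{equation}
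|D_t|\geq c_0\big(\cosh u_++(1-t)\cosh u_-\big).  \label{low}
\end{equation}
For $\theta=0$ this is clear. For $\theta\neq0$ the imaginary part gives
$|\sinh u_+|\leq C|D_t|$. Since $\cosh u_+-1\leq|\sinh u_+|$, we also have
\begin{equation*}
2\re D_t+2|\sinh u_+|\geq2\cos^2\theta+|\sinh u_+|+(1-t)(\cosh u_--1),
\end{equation*}
and (\ref{low}) follows.

In particular $D_t$ does not vanish on $[0,1]\times\R^2$. With the continuous
branch of the power, both sides of (\ref{cf}) are real analytic on $\R^2$, so
(\ref{cf}) holds everywhere. By (\ref{low}),
\begin{equation*}
|D_t|^{-q}\leq C(\cosh u_+)^{-(q-\varepsilon)}
\big((1-t)\cosh u_-\big)^{-\varepsilon}.
\end{equation*}
As $q-\varepsilon\geq\varepsilon$ and $|u_+|+|u_-|\geq|u|+|v|$, we get
(\ref{decay}). The remaining assertions follow by Fourier inversion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oper}]
Let $c\in\{a,b\}$. We use two consequences of Stirling's formula. First,
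\begin{equation}
w_c(x)\sim C_c|x|^{c-1}e^{\theta x-\pi|x|/2},\qquad|x|\to\infty .
\label{stir}
\end{equation}
Secondly, let $H_c(s,x)=\br{x}^{-is}w_{c+is}(x)/w_c(x)$. This function is
holomorphic in $s$ for $|\im s|<c$. Locally uniformly in this strip it is
bounded for $x\in\R$, and
\begin{equation}
\lim_{|x|\to\infty}H_c(s,x)=H_c(s,\infty)
=(\cos\theta)^{is}\frac{\Gamma(c)}{\Gamma(c+is)}.  \label{H}
\end{equation}
By Cauchy's formula its derivatives in $s$ are bounded as well.

Let $E_{x,y}$ denote expectation when $\xi$ has density proportional to
$g(\xi)=w_a(\xi)w_b(x-\xi)w_b(y-\xi)$. Put
$\ell=\log\br{\xi}-\log\br{x-\xi}-\log\br{y-\xi}$. Then
\begin{equation}
r_s(x,y)=\beta(s)E_{x,y}\big[e^{is\ell}
H_a(s,\xi)H_b(-s,x-\xi)H_b(-s,y-\xi)\big].  \label{rs}
\end{equation}
This proves that $|f_s|\leq Cf_0$ locally uniformly in $s$.

When $\xi$ moves from $\xi_0$ to $\xi_0+h$, the sum $|\xi|+|x-\xi|+|y-\xi|$
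grows by at least $|h|$ and at most $3|h|$. Also
$\br{h}^{-1}\leq\br{x+h}/\br{x}\leq\br{h}$. So (\ref{stir}) gives, uniformly in
$x,y,h$,
\begin{equation}
C^{-1}e^{-C|h|}\leq\frac{g(\xi_0+h)}{g(\xi_0)}
\leq C\br{h}^Ce^{-(\pi/2-|\theta|)|h|}.  \label{tail}
\end{equation}
Thus $\xi-\xi_0$ has uniformly exponential tails under $E_{x,y}$. Moreover
$|\ell-L|\leq3\log\br{\xi-\xi_0}$.

i) Insert (\ref{rs}) into $R\psi^T=\int c(s)e^{-isT}r_sds$ and integrate by
parts twice in $s$. We get $|R\psi^T|\leq CE_{x,y}(1+|\ell-T|)^{-2}$. It
remains to use (\ref{tail}) and the inequality
$1+|L-T|\leq(1+|\ell-T|)(1+|\ell-L|)$.

ii) The first assertion follows from i) and (\ref{beta}). We have
$|\rho_n|\leq C(a)_n/(q)_n=O(n^{-b})$. By (\ref{darb}), $p_n$ and $p_n'$ are
$O(n^{-1/2}\log n)$ locally uniformly, so the series converges as stated. Both
sides of (\ref{series}) are continuous, and by (\ref{pars}) they have the same
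integral over every bounded rectangle.

iii) Consider a sequence $(x,y)\to\infty$. If $|L|\to\infty$, then
$R\psi\to0$ by i). Passing to a subsequence, we may thus assume that
$L\to\sigma\in\R$. Then $|\xi_0|\to\infty$, since $L\to-\infty$ along any
subsequence on which $\xi_0$ is bounded. By symmetry we may assume that
$\xi_0=y$. Then $y$ and $x-y$ have the same sign, which we may take to be
constant, and both tend to infinity in absolute value. By (\ref{stir}),
\begin{equation*}
\frac{w_a(y-\eta)\,w_b(x-y+\eta)}{w_a(y)\,w_b(x-y)}\to1
\end{equation*}
for every $\eta$. So the density of $\eta=y-\xi$ tends to $w_b$, dominated as
in (\ref{tail}). Now (\ref{rs}) and (\ref{H}) give
\begin{equation*}
e^{-isL}r_s(x,y)\to\beta(s)H_a(s,\infty)H_b(-s,\infty)
\int w_{b-is}(\eta)\,d\eta=1,
\end{equation*}
boundedly on compact sets of $s$. Hence $R\psi(x,y)\to\psi(\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{neg}]
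Let $x=y+2$ and $y\to+\infty$. By (\ref{stir}) we have
$w_a(y-\eta)/w_a(y)\to e^{(\pi/2-\theta)\eta}$. As in the last proof we obtain,
boundedly on compact sets of $s$,
\begin{equation*}
\br{y}^{-is}r_s(y+2,y)\to\kappa(s):=\beta(s)H_a(s,\infty)
\frac{\int w_{b-is}(\eta)w_{b-is}(\eta+2)e^{(\pi/2-\theta)\eta}d\eta}
{\int w_b(\eta)w_b(\eta+2)e^{(\pi/2-\theta)\eta}d\eta}.
\end{equation*}
The function $\kappa$ is continuous, $\kappa(0)=1$ and
$\kappa(-s)=\overline{\kappa(s)}$. From the definition of $w_c$,
\begin{equation*}
|\kappa(1)|=\frac{|I(b-i)/\Gamma(b-i)|}{I(b)/\Gamma(b)},
\end{equation*}
where
\begin{equation*}
I(c)=\int\Gamma(\tfrac{c+i\eta}{2})\Gamma(\tfrac{c-i\eta}{2})
\Gamma(\tfrac{c+i(\eta+2)}{2})\Gamma(\tfrac{c-i(\eta+2)}{2})
e^{(\pi/2+\theta)\eta}d\eta .
\end{equation*}

Let $b\downarrow0$. The integrands in $I(b)$ and $I(b-i)$ decay exponentially,
uniformly in $b$. We have
$|\Gamma(\frac{b+i\eta}{2})|^2=4|\Gamma(1+\frac{b+i\eta}{2})|^2/(b^2+\eta^2)$.
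Hence $I(b)=O(1/b)$, and $I(b)/\Gamma(b)$ stays bounded. The integrand of
$I(b-i)$ is
\begin{equation*}
\big|\Gamma(\tfrac{b+i(\eta+1)}{2})\big|^2\,
\Gamma(\tfrac{b+i(\eta-1)}{2})\,\Gamma(\tfrac{b-i(\eta+3)}{2})\,
e^{(\pi/2+\theta)\eta}.
\end{equation*}
Neighbourhoods of $\eta=1$ and $\eta=-3$ contribute $O(\log(1/b))$. The first
factor, multiplied by $b$, tends to $4\pi$ times the point mass at $-1$.
Therefore
\begin{equation*}
b\,I(b-i)\to4\pi\,\Gamma(-i)^2e^{-\pi/2-\theta}\neq0,
\end{equation*}
and so $|\kappa(1)|\to\infty$.

Take $b<q$ so small that $|\kappa(1)|\geq3$, and let
$\vartheta=\arg\kappa(1)$. Choose $\chi\in\PP$ with $\chi\geq0$ and
$\chi(0)=1$, for instance the square of a suitable element of $\PP$. Put
\begin{equation*}
\psi(\sigma)=\chi(\delta\sigma)\big(1-\cos(\sigma-\vartheta)\big)
=\int c_\delta(s)e^{is\sigma}ds .
\end{equation*}
As $\delta\to0$ we have $\int c_\delta\kappa\,ds\to1-|\kappa(1)|\leq-2$. Fix
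$\delta$ with $\int c_\delta\kappa\,ds<-1$. For $y=e^T-1$ and $T\to\infty$ we
get $R\psi^T(y+2,y)\to\int c_\delta\kappa\,ds$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{jets}]
Suppose that the map is not onto. Multiplication by a smooth positive function
acts invertibly on values and gradients. So, by (\ref{series}), there is a
functional
\begin{equation*}
\Lambda F=\sum_{j\leq k}
\big(\alpha_jF+\beta_j\partial_xF+\gamma_j\partial_yF\big)(z_j),
\end{equation*}
with real coefficients that are not all zero, such that the numbers
$d_n=\Lambda(p_n(x)p_n(y))$ satisfy
\begin{equation*}
\sum_nd_n\int t^n\psi(\sigma(t))\nu_0(dt)=0\quad\text{for all }\psi\in\PP .
\end{equation*}
Since $\sum|d_n|(a)_n/(q)_n<\infty$, the function $\sum d_nt^n$ is
$\nu_0$-integrable. The space $\PP$ is dense in $C_0(\R)$, so this function
vanishes on $(0,1)$. Hence $d_n=0$ for all $n$.

By (\ref{darb}), $nd_n/\Gamma(q)$ equals $o(1)$ plus a finite linear
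combination of sequences $\lambda^nn^{i\tau}\log^ln$, where $|\lambda|=1$,
$\tau\in\R$ and $l\in\{0,1\}$. Such a combination, with distinct triples
$(\lambda,\tau,l)$, tends to zero only if all its coefficients vanish. Indeed,
the sums $\sum_{n\leq N}\lambda^nn^{i\tau-1}$ are bounded unless
$(\lambda,\tau)=(1,0)$. So the sequences $\lambda^nn^{i\tau}$ are orthonormal
for the logarithmic mean. One applies this first to the terms with $l=1$, after
dividing by $\log n$, and then to those with $l=0$.

Put $U_j=(x_j+y_j)/2$. The pairs $(\lambda,\tau)$ that occur are
$(\omega^2,-U_j)$, $(\bar\omega^2,U_j)$ and pairs with $\lambda=1$. We have
$\omega^2\neq1$, and the numbers $|U_j|$ are distinct and nonzero. So each pair
$(\omega^2,-U_j)$ occurs exactly once. Its coefficient is $A(x_j)A(y_j)\neq0$
times
\begin{equation*}
\alpha_j+\beta_j\frac{A'}{A}(x_j)+\gamma_j\frac{A'}{A}(y_j)
-\frac i2(\beta_j+\gamma_j)\log n .
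\end{equation*}
It follows that $\gamma_j=-\beta_j$ and
$\alpha_j+\beta_j\big(\frac{A'}{A}(x_j)-\frac{A'}{A}(y_j)\big)=0$. Now
\begin{equation*}
2\im\frac{A'}{A}(x)=\mathrm{const}
+\re\frac{\Gamma'}{\Gamma}\Big(\frac{q-ix}{2}\Big)
=\mathrm{const}+\sum_{l\geq0}\Big(\frac{1}{l+1}
-\frac{l+q/2}{(l+q/2)^2+x^2/4}\Big)
\end{equation*}
is a strictly increasing function of $|x|$. Since $|x_j|\neq|y_j|$, we get
$\beta_j=0$. Then $\gamma_j=\alpha_j=0$ for all $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the sets $N_k$ are Borel. Fix
$0<\varepsilon<\min(b,q/2)$, so that $[\nu_0]_\varepsilon<\infty$. On $\PP$ we
use the norm $\|\varphi\|=\sup|\varphi|+\sup|R\varphi|$.

\emph{Step 1. Separated regions.} Let $\psi$ be as in Lemma \ref{neg}. For
large $T$ put
\begin{equation*}
S^T=\frac{R\psi^T}{|\inf R\psi^T|},\qquad\Omega^T=\{S^T\leq-1/4\}.
\end{equation*}
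By Proposition \ref{oper}, $|S^T|\leq C_\psi(1+|L-T|)^{-2}$, the set $\Omega^T$
is compact and misses the diagonal, and $\min S^T=-1$. On $\Omega^T$ we have
$L\geq T-2\sqrt{C_\psi}$. Note that $L\leq\log\br{\xi_0}$. So for large $T$ the
coordinates of every point of $\Omega^T$ have the same sign, whence
$|x|\neq|y|$, and $\min_{\Omega^T}|x+y|\to\infty$ as $T\to\infty$. Moreover
$[(\psi^T\circ\sigma)\nu_0]_\varepsilon\to0$ by dominated convergence. By
Proposition \ref{fourier}, $S^T$ and $\nabla S^T$ therefore tend to zero
locally uniformly.

We now choose inductively numbers $T_1<T_2<\cdots$, finite-dimensional spaces
$\mathcal{W}_k\subset\PP$ and constants $C_k$. Write $S_j=S^{T_j}$,
$\Omega_j=\Omega^{T_j}$ and $\Omega^{(k)}=\Omega_1\times\cdots\times\Omega_k$.
We require the following.

a) For every $z\in\R^2$ there is an index $j(z)$ with
$\sum_{i\neq j(z)}|S_i(z)|\leq1/20$.

b) $\min_{\Omega_{j+1}}|x+y|>\max_{\Omega_j}|x+y|$.

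c) For every $Z\in\Omega^{(k)}$, the map $J_ZR:\mathcal{W}_k\to\R^{3k}$ has a
right inverse of norm at most $C_k$.

d) $|J_ZS_j|\leq2^{-j}/(20C_k)$ whenever $j>k$ and $Z\in\Omega^{(k)}$.

Condition a) holds if all the gaps $T_{j+1}-T_j$ exceed a suitable constant: we
take for $j(z)$ the index of a $T_j$ nearest to $L(z)$. Clearly $j(z)=j$ on
$\Omega_j$. Once $T_1,\ldots,T_k$ are chosen, Lemma \ref{jets} applies to every
$Z\in\Omega^{(k)}$, and c) follows by compactness. Conditions b) and d) are
then met by taking the next $T_j$ large enough.

\emph{Step 2. A zero in every region.} Let $B_k$ be the closed ball in
$\mathcal{W}_k$ with centre $0$ and radius $2^{-k}/20$. For
$\varphi=(\varphi_k)\in B=\prod_kB_k$ and $\lambda\in[1/2,2]^{\mathbb N}$ put
\begin{equation*}
\Theta_j(\lambda,\varphi)=\min_{\Omega_j}
\frac{1+\sum_kR\varphi_k+\sum_{i\neq j}\lambda_iS_i}{-S_j}.
\end{equation*}
On $\Omega_j$ the numerator lies in $[17/20,23/20]$. The denominator lies in
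$[1/4,1]$ and attains the value $1$. Hence $\Theta_j\in[17/20,23/20]$, and
\begin{equation*}
\|\Theta(\lambda,\varphi)-\Theta(\lambda',\varphi')\|_\infty
\leq\tfrac15\|\lambda-\lambda'\|_\infty+4\sum_k\|\varphi_k-\varphi_k'\|.
\end{equation*}
So $\Theta(\cdot,\varphi)$ has a unique fixed point $\lambda(\varphi)$, and
\begin{equation}
\|\lambda(\varphi)-\lambda(\varphi')\|_\infty
\leq5\sum_k\|\varphi_k-\varphi_k'\|.  \label{lip}
\end{equation}
Define
\begin{equation*}
F_\varphi=1+\sum_kR\varphi_k+\sum_j\lambda_j(\varphi)S_j .
\end{equation*}
By the fixed point equation, the minimum of $F_\varphi$ on each $\Omega_j$ is
zero. Outside these sets $F_\varphi\geq17/20-2/4>0$. The function $F_\varphi$
is bounded, and $F_\varphi(z)$ is jointly continuous in $\varphi$ and $z$.

By Proposition \ref{oper} ii) and dominated convergence, $f_0F_\varphi$ is the
density of an element of $\DD$ with $\rho_n=\int t^n\Psi(\sigma(t))\nu_0(dt)$,
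where
\begin{equation*}
\Psi=1+\sum_k\varphi_k
+\sum_j\frac{\lambda_j(\varphi)}{|\inf R\psi^{T_j}|}\,\psi^{T_j}.
\end{equation*}
Since $\psi$ is a Schwartz function and the $T_j$ are separated, these series
converge absolutely, with a bound independent of $\sigma$ and $\varphi$. Thus
$f_0F_\varphi$, after normalization, is the density of a regular $Q\in\LL$ with
$Q\leq CQ_0$. Proposition \ref{fourier} also shows that the series for
$F_\varphi$ can be differentiated term by term, and that the derivatives of
$F_\varphi$ are locally bounded, uniformly in $\varphi$. As $F_\varphi\geq0$,
its gradient vanishes at each of its zeros.

\emph{Step 3. The zeros avoid null sets.} Give $B$ the product of the
normalized Lebesgue measures. Call $\varphi$ \emph{$k$-bad} if
$J_ZF_\varphi=0$ for some $Z\in N_k\cap\Omega^{(k)}$. We show that the $k$-bad
points form a null set. This will finish the proof: we then take a $\varphi$
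that is not $k$-bad for any $k$, and any zero $z_j\in\Omega_j$ of $F_\varphi$
for each $j$.

The set of $k$-bad points is the projection of a Borel set, so it is
measurable. By Fubini's theorem we may fix $\varphi_l$ for $l\neq k$. Write
$u=\varphi_k$, $F_u=F_\varphi$ and $n_k=\dim\mathcal{W}_k$. Let
$\lambda^{(k)}(u)\in\R^k$ consist of the first $k$ coordinates of
$\lambda(\varphi)$.

Fix $Z_0\in\Omega^{(k)}$ and a right inverse $\Xi$ of $J_{Z_0}R$ as in c). Then
$\Pi=\mathrm{Id}-\Xi J_{Z_0}R$ projects $\mathcal{W}_k$ onto a space of
dimension $n_k-3k$. Let $O$ be a neighbourhood of $Z_0$ in $\Omega^{(k)}$ on
which $J_ZR-J_{Z_0}R$ has norm at most $1/(4C_k)$ on $\mathcal{W}_k$. By
compactness it is enough to consider $Z\in O$.

Suppose that $J_ZF_u=J_{Z'}F_{u'}=0$ with $Z,Z'\in O$. Then
$|J_Z(F_u-F_{u'})|\leq C|Z-Z'|$. We expand $F_u-F_{u'}$. By d) and (\ref{lip}),
the terms containing $S_j$ with $j>k$ contribute at most $\|u-u'\|/(4C_k)$.
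Replacing $J_ZR(u-u')$ by $J_{Z_0}R(u-u')$ costs at most the same amount. Hence
\begin{equation*}
|J_{Z_0}R(u-u')|\leq\frac{\|u-u'\|}{2C_k}
+C\big(|Z-Z'|+|\lambda^{(k)}(u)-\lambda^{(k)}(u')|\big).
\end{equation*}
Since $u-u'=\Pi(u-u')+\Xi J_{Z_0}R(u-u')$, it follows that
\begin{equation*}
\|u-u'\|\leq C\big(|Z-Z'|+|\lambda^{(k)}(u)-\lambda^{(k)}(u')|
+\|\Pi u-\Pi u'\|\big).
\end{equation*}
So on the set of solutions of $J_ZF_u=0$ with $Z\in O$, the vector $u$ is a
Lipschitz function of the triple
\begin{equation*}
\big(Z,\lambda^{(k)}(u),\Pi u\big)
\in\R^{2k}\times\R^k\times\R^{n_k-3k}=\R^{n_k}.
\end{equation*}
The triples with $Z\in N_k$ form a null set. A Lipschitz map between spaces of
the same dimension takes null sets to null sets, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{null}]
Let $P$ be regular and $f_P(z)=0$. Since $f_P$ is analytic and not identically
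zero, there is a multi-index $\alpha$ with $\partial^\alpha f_P(z)=0$ and
$\nabla\partial^\alpha f_P(z)\neq0$. So the set in question is a countable
union of sets $N$ of the following kind. An integer $l\geq2/q$ and
multi-indices $\alpha_1,\ldots,\alpha_k$ are fixed. We let $\mathcal{E}'$ be
the set of regular $P\in\mathcal{E}$ with $[\nu_P]_{1/l}\leq l$. The set $N$
consists of the tuples of points $z_j\in[-l,l]^2$ such that, for some
$P\in\mathcal{E}'$ and all $j\leq k$,
\begin{equation}
\partial^{\alpha_j}f_P(z_j)=0,\qquad
|\nabla\partial^{\alpha_j}f_P(z_j)|\geq2/l.  \label{strat}
\end{equation}
The constants below may depend on $k$, $l$ and the $\alpha_j$.

Let $P,P'\in\mathcal{E}'$ and $d(P,P')\leq\delta$. We bound
$|\widehat P-\widehat P'|$ by the geometric mean of the bounds that come from
(\ref{metric}) and (\ref{decay}). Fourier inversion then gives
\begin{equation*}
\sup|\partial^\alpha(f_P-f_{P'})|\leq C_\alpha\delta^{1/2}
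\end{equation*}
for every $\alpha$. Fix $P'$ and put $g_j=\partial^{\alpha_j}f_{P'}$. If
$\delta$ is small and (\ref{strat}) holds for some such $P$, then $z_j$ belongs
to the set
\begin{equation*}
\{z\in[-l,l]^2:\ |g_j(z)|\leq C\delta^{1/2},\ |\nabla g_j(z)|\geq1/l\}.
\end{equation*}
This set has area at most $C\delta^{1/2}$. Indeed, the second derivatives of
$g_j$ are bounded uniformly in $P'$. So $[-l,l]^2$ can be cut into a fixed
number of squares such that, on each square meeting the set, one partial
derivative of $g_j$ has modulus at least $1/(2l)$. Fubini's theorem gives the
bound on each square.

It follows that a subset of $\mathcal{E}'$ of diameter at most $\delta$
contributes to $N$ a set of outer measure at most $C\delta^{k/2}$. The
$k/2$-dimensional Hausdorff measure of $\mathcal{E}'$ is zero, so $N$ is a null
set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} L. A. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic
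equations}, Amer. Math. Soc., Providence, 1995.

\bibitem{DKS} P. Diaconis, K. Khare, L. Saloff-Coste, Gibbs sampling,
exponential families and orthogonal polynomials, \emph{Statist. Sci.}
\textbf{23} (2008), 151--178.

\bibitem{Eag64} G. K. Eagleson, Polynomial expansions of bivariate
distributions, \emph{Ann. Math. Statist.} \textbf{35} (1964), 1208--1215.

\bibitem{Eag69} G. K. Eagleson, A characterization theorem for positive
definite sequences on the Krawtchouk polynomials, \emph{Austral. J. Statist.}
\textbf{11} (1969), 29--38.

\bibitem{Gri} R. C. Griffiths, The canonical correlation coefficients of
bivariate gamma distributions, \emph{Ann. Math. Statist.} \textbf{40} (1969),
1401--1408.

\bibitem{JMR} Ph. Jaming, M. Matolcsi, Sz. Gy. R\'ev\'esz, On the extremal rays
of the cone of positive, positive definite functions, \emph{J. Fourier Anal.
Appl.} \textbf{15} (2009), 561--582.

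\bibitem{KS} S. Karlin, W. J. Studden, \emph{Tchebycheff systems: with
applications in analysis and statistics}, Interscience, New York, 1966.

\bibitem{KLS} R. Koekoek, P. A. Lesky, R. F. Swarttouw, \emph{Hypergeometric
orthogonal polynomials and their $q$-analogues}, Springer, Berlin, 2010.

\bibitem{Kou} A. E. Koudou, Lancaster bivariate probability distributions with
Poisson, negative binomial and gamma margins, \emph{Test} \textbf{7} (1998),
95--110.

\bibitem{KNP} A. E. Koudou, Y. I. Ngounou Bakam, D. Pommeret, Lancaster
copulas, arXiv:2607.01558.

\bibitem{LVJ} C. D. Lai, D. Vere-Jones, Odd man out---the Meixner
hypergeometric distribution, \emph{Austral. J. Statist.} \textbf{21} (1979),
256--265.

\bibitem{Lan} H. O. Lancaster, The structure of bivariate distributions,
\emph{Ann. Math. Statist.} \textbf{29} (1958), 719--736.

\bibitem{Let} G. Letac, Comment: Lancaster probabilities and Gibbs sampling,
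\emph{Statist. Sci.} \textbf{23} (2008), 187--191.

\bibitem{Phe} R. R. Phelps, \emph{Lectures on Choquet's theorem}, 2nd ed.,
Lecture Notes in Math. 1757, Springer, Berlin, 2001.

\bibitem{SB} O. V. Sarmanov, Z. N. Bratoeva, Probabilistic properties of
bilinear expansions of Hermite polynomials, \emph{Theory Probab. Appl.}
\textbf{12} (1967), 470--481.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math.
Soc., Providence, 1975.

\bibitem{TT} S. Tyan, J. B. Thomas, Characterization of a class of bivariate
distribution functions, \emph{J. Multivariate Anal.} \textbf{5} (1975),
227--235.

\end{thebibliography}
\end{document}
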